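\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\TTC}{\varphi^{\mathrm{TTC}}}
\newcommand{\Pref}{\mathrel{P_i}}
\newcommand{\Weak}{\mathrel{R_i}}

\title{A Price Argument for Top Trading Cycles\\ in Multi-Object Reallocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Coreno and Feng: when agents own
several indivisible objects and rank bundles lexicographically, the generalized
Top Trading Cycles rule (TTC) is the only rule satisfying balancedness,
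individual-good efficiency, the worst-endowment lower bound, and
truncation-proofness. We price each object at $2^{-t}$, where $t$ is the step at
which TTC assigns it. A single induction shows that a rule with the four
properties gives every agent a bundle worth at least her endowment. Adding over
agents, as in the first welfare theorem, shows that the rule is TTC. The same
prices show that TTC is efficient and truncation-proof.
\end{abstract}

\noindent\textbf{Keywords:} Top Trading Cycles; multi-object exchange;
lexicographic preferences; truncation-proofness; competitive prices.

\noindent\textbf{JEL Classification:} C78; D47; D71.

\section{Introduction}

We revisit the exchange of indivisible objects among agents who may own several
of them and cannot use money. When everyone owns one object, this is the
\emph{housing market} of \citet{ss}, and Top Trading Cycles (TTC) is the only
Pareto efficient, individually rational, and strategy-proof rule \citep{ma}.
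With larger endowments, the three requirements conflict \citep{sonmez}.

\citet{cf} recover a characterization by asking only that no agent gain from
\emph{truncating} her ranking. Their main theorem says that, under lexicographic
preferences, TTC is characterized by \emph{balancedness} (BAL),
\emph{individual-good efficiency} (IGE), the \emph{worst-endowment lower bound}
(WELB), and \emph{truncation-proofness} (TP). They deduce their results for
responsive preferences from this theorem.

Their proof of uniqueness follows a rival rule through the TTC algorithm. It
selects a counterexample by two nested minimizations, locates the first cycle
that the rival fails to execute, and argues backward around that cycle. For the
converse, they appeal to theorems of \citet{fujita} and \citet{apt}.

In this paper, we prove both directions from two observations about TTC. First,
if the objects assigned at step $t$ cost $2^{-t}$, then an agent's TTC bundle is
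the best one she can afford (Lemma~\ref{lem:price}). Second, an agent who
truncates makes her first few trades and keeps the rest of her endowment
(Lemma~\ref{lem:stop}). Uniqueness then comes down to one inequality, proved for
each agent separately: the rival rule gives her at least the value of her
endowment. Total value is fixed, so nobody gets more, and hence nobody is better
off than under TTC. An efficient rival must therefore be TTC. The argument never
asks where in the algorithm the two rules first differ.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:lex} proves the
characterization and its variant for drop strategies, and
Section~\ref{sec:single} considers housing markets. Section~\ref{sec:lit}
compares the proof with earlier ones. The appendix proves the two lemmas and one
standard fact.

\section{Model}\label{sec:model}

The model is that of \citet{cf}. There are finite sets $N$ of \emph{agents} and
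$O$ of \emph{objects}. Subsets of $O$ are \emph{bundles}. An \emph{allocation}
$\mu=(\mu_i)_{i\in N}$ partitions $O$ into nonempty bundles, one for each agent.
A fixed allocation $\omega$ specifies the \emph{endowments}. Objects outside
$\omega_i$ are \emph{foreign} to agent $i$.

\subsection{Preference domain}

Agent $i$ has a strict ranking $P_i$ of $O$, which she extends to bundles
\emph{lexicographically}: for $X\neq Y$, we have $X\Pref Y$ exactly when her
best object in the symmetric difference $X\mathbin{\triangle}Y$ belongs to $X$.
The associated weak relation is $R_i$. The \emph{lexicographic domain}
$\mathcal L$ consists of all profiles $P=(P_i)_{i\in N}$ of such preferences. A
\emph{rule} $\varphi$ selects an allocation $\varphi(P)$ at each
$P\in\mathcal L$.

\subsection{Properties of allocations and rules}

An object is \emph{acceptable} at $P_i$ if it is at least as good as the worst
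object in $\omega_i$. To \emph{drop} a set of foreign objects is to move it to
the bottom of the ranking, keeping the order within the set and within its
complement. The dropped objects are then unacceptable, and the acceptability of
every other object is unchanged. For $y\in O$, the \emph{truncation of $P_i$
from $y$} drops $\{o\in O\setminus\omega_i : y\Weak o\}$.

An \emph{improving cycle} at an allocation $\mu$ consists of distinct agents
$i_1,\dots,i_r$, with $r\ge2$, and objects $o_\ell\in\mu_{i_\ell}$ such that
each $i_\ell$ prefers $o_{\ell+1}$ to $o_\ell$, where $o_{r+1}=o_1$. With
lexicographic preferences, this is the same as saying that each $i_\ell$ gains
by exchanging $o_\ell$ for $o_{\ell+1}$.

\begin{definition}
A rule $\varphi$ satisfies the following properties if the stated conditions
hold for all $P\in\mathcal L$ and $i\in N$.
\begin{itemize}
\item \emph{BAL:} $|\varphi_i(P)|=|\omega_i|$.
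\item \emph{IGE:} there is no improving cycle at $\varphi(P)$.
\item \emph{WELB:} every object in $\varphi_i(P)$ is acceptable at $P_i$.
\item \emph{TP:} $\varphi_i(P)\Weak\varphi_i(P_i',P_{-i})$ for every truncation
$P_i'$ of $P_i$.
\end{itemize}
\end{definition}

An allocation is \emph{Pareto efficient} (PE) if no allocation makes every agent
weakly better off and some agent strictly better off. The next fact is known
\citep{aziz}; the appendix includes its short proof.

\begin{fact}\label{fact:pe}
On the lexicographic domain, an allocation is Pareto efficient if and only if it
has no improving cycle.
\end{fact}

\subsection{Top Trading Cycles}

The rule $\TTC$ is computed in steps $t=1,2,\dots$, starting with all objects
present. At each step, each agent points to her best remaining object and each
remaining object points to the agent endowed with it. Every vertex has one
outgoing arrow, so cycles exist and are disjoint. Each agent on a cycle receives
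the object she points to, and those objects are removed. The algorithm stops
when no object remains.

Fix a profile $P$, and write $\tau=\TTC(P)$. An agent $i$ with $m=|\omega_i|$
objects lies on one cycle for each of them, so she makes $m$ \emph{trades}, at
$m$ different steps. In her $j$th trade she gives up $w_j$ and receives $x_j$,
possibly with $x_j=w_j$. Thus
\[
\omega_i=\{w_1,\dots,w_m\}\qquad\text{and}\qquad\tau_i=\{x_1,\dots,x_m\}.
\]
She chooses $x_j$ while $w_j$ and $x_{j+1},\dots,x_m$ are still present, so
\begin{equation}\label{eq:rank}
x_1\Pref x_2\Pref\cdots\Pref x_m
\qquad\text{and}\qquad x_j\Weak w_j\ \text{ for each }j.
\end{equation}
In particular, $\TTC$ satisfies BAL and WELB.

\section{Lexicographic preferences}\label{sec:lex}

We keep the notation just introduced. Give each object $o$ the \emph{price}
$p(o)=2^{-t}$, where $t$ is the step at which it is removed at profile $P$, and
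let $p(X)=\sum_{o\in X}p(o)$. Since $x_j$ and $w_j$ are removed together,
\begin{equation}\label{eq:price}
p(x_j)=p(w_j)\ \text{ for each }j
\qquad\text{and}\qquad p(w_1)>\cdots>p(w_m).
\end{equation}
So $\tau_i$ has the same value as $\omega_i$. Our first lemma says that anything
better costs more.

\begin{lemma}\label{lem:price}
For each agent $i$ and bundle $X$, if $X\Pref\tau_i$, then $p(X)>p(\tau_i)$.
\end{lemma}

Our second lemma says that truncating amounts to stopping trade early.

\begin{lemma}\label{lem:stop}
Let $P_i'$ be the truncation of $P_i$ from $y$, and let $h$ be the number of
objects in $\tau_i$ that agent $i$ strictly prefers to $y$. Then
\[
\TTC_i(P_i',P_{-i})=\{x_1,\dots,x_h\}\cup\{w_{h+1},\dots,w_m\}.
\]
\end{lemma}

We can now prove Theorem~1 of \citet{cf}.

\begin{theorem}\label{thm:main}
TTC is the unique rule on the lexicographic domain that satisfies BAL, IGE,
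WELB, and TP.
\end{theorem}

\begin{proof}
\emph{TTC has the properties.} We have already noted BAL and WELB. The bundle in
Lemma~\ref{lem:stop} costs exactly $p(\tau_i)$ by \eqref{eq:price}, so by
Lemma~\ref{lem:price} it is not preferred to $\tau_i$. This gives TP. By
Lemma~\ref{lem:price} again, a Pareto improvement on $\tau$ would have a larger
total value than $\tau$. But every allocation has total value $p(O)$. This gives
PE, and hence IGE.

\medskip
\emph{No other rule does.} Let $\varphi$ have the four properties. The
\emph{size} of a profile is the number of pairs $(i,o)$ such that $o$ is
acceptable to $i$. We argue by induction on size: fix $P$, and assume that
$\varphi$ agrees with $\TTC$ at every profile of smaller size. Write
$\mu=\varphi(P)$. We claim that
\begin{equation}\label{eq:key}
p(\mu_i)\ge p(\tau_i)\qquad\text{for each }i\in N.
\end{equation}

If $\mu_i\Weak\tau_i$, this follows from Lemma~\ref{lem:price}. Otherwise, the
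best object in $\mu_i\mathbin{\triangle}\tau_i$ is some $x_k$, and by
\eqref{eq:rank},
\[
\mu_i=\{x_1,\dots,x_{k-1}\}\cup Y,
\qquad\text{where every object in $Y$ is worse than $x_k$.}
\]
Suppose $Y$ contains a foreign object $y$. By WELB, $y$ is acceptable, so
truncating $P_i$ from $y$ reduces the size. By the induction hypothesis and
Lemma~\ref{lem:stop}, $\varphi$ then gives $i$ a bundle containing
$x_1,\dots,x_k$. She prefers any such bundle to $\mu_i$, contrary to TP. Hence
$Y\subseteq\omega_i$. By BAL, $Y$ has as many objects as $\{w_k,\dots,w_m\}$,
and by \eqref{eq:price} these are the cheapest objects in $\omega_i$. Therefore
\[
p(Y)\ge p(\{w_k,\dots,w_m\})=p(\{x_k,\dots,x_m\}),
\]
which proves \eqref{eq:key}.

Both sides of \eqref{eq:key} sum over $i$ to $p(O)$, so equality holds for every
agent. By Lemma~\ref{lem:price}, every agent weakly prefers $\tau$ to $\mu$.
Preferences are strict, and $\mu$ is Pareto efficient by IGE and
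Fact~\ref{fact:pe}. Thus $\mu=\tau$.
\end{proof}

The following market, taken from \citet{cf}, illustrates the argument.

\begin{example}
Let $\omega=(\{a,b\},\{c\})$, with rankings $P_1:c,a,b$ and $P_2:a,b,c$. Then
$\tau=(\{b,c\},\{a\})$, with $p(a)=p(c)=1/2$ and $p(b)=1/4$. The allocation
$\mu=(\{a,c\},\{b\})$ meets the requirements of BAL, IGE, and WELB. Agent~1
prefers it to $\tau$, so her bundle is worth more than her endowment, and
agent~2's must be worth less. This identifies agent~2 as the one who would
manipulate: truncating from $b$ leads to a smaller profile, at which TTC gives
her $a$.\hfill$\diamond$
\end{example}

A rule is \emph{drop strategy-proof} (DSP) if no agent ever gains by dropping a
single foreign object. The proof above also yields the uniqueness part of
Theorem~2 of \citet{cf}, without their intermediate step of deriving TP from DSP
and WELB.

\begin{theorem}\label{thm:drop}
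TTC is the unique rule on the lexicographic domain that satisfies BAL, IGE,
WELB, and DSP.
\end{theorem}

\begin{proof}
\citet{apt} prove that $\TTC$ satisfies DSP on $\mathcal L$. For uniqueness,
repeat the proof of Theorem~\ref{thm:main}, but let agent $i$ drop only $y$. The
size again falls. The objects she prefers to $y$ stay at the top in their true
order, so the first paragraph of the proof of Lemma~\ref{lem:stop} shows that
TTC still gives her $x_1,\dots,x_k$. Nothing else about the report was used.
\end{proof}

\section{The single-object environment}\label{sec:single}

Suppose each agent owns one object. Then BAL holds automatically, and WELB is
\emph{individual rationality} (IR): nobody is worse off than with her endowment.
Theorem~\ref{thm:main} and Fact~\ref{fact:pe} give Theorem~5 of \citet{cf}, and
with it the uniqueness part of the theorem of \citet{ma}.

\begin{corollary}
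TTC is the unique rule for housing markets that satisfies PE, IR, and TP.
\end{corollary}

Here the induction step is especially transparent. An agent who does worse than
under TTC must be holding her own house, since otherwise she would gain by
truncating. That house costs the same as her TTC house. An agent who does better
holds a more expensive house. As total value is fixed, nobody does better, and
PE finishes the proof.

\section{Related literature and discussion}\label{sec:lit}

Short proofs of Ma's theorem are given by \citet{anno} and \citet{seth}, and
\citet{ekici} and \citet{ey} characterize TTC with other axioms in place of PE.
These results assume full strategy-proofness and one object per agent. Induction
on the size of a profile is the method of \citet{seth}, and we use the size
function in the form given by \citet{cf}.

The closest argument to ours is the original proof of \citet{cf}, and we borrow
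two things from it and its companion results. One is the use of a truncation,
together with WELB, to show that an agent who misses a TTC object holds no worse
foreign object. The other is Lemma~\ref{lem:stop}, which is implicit in their
proof that TTC is truncation-proof under responsive preferences.

Three parts of their proof are no longer needed. The first is the
``similarity'' function, adapted from \citet{ekici}, which they minimize before
minimizing size. Our induction hypothesis already determines the whole
allocation at a truncated profile. The second is the analysis of the first
unexecuted cycle, with its separate one-agent case and its inner induction along
the cycle. Summing \eqref{eq:key} replaces it, and the only cycle argument left
is the standard one behind Fact~\ref{fact:pe}. The third is the appeal to the
core-selection theorem of \citet{fujita} and the incentive theorem of
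\citet{apt}, since the two lemmas used for uniqueness also show that TTC has the
properties in Theorem~\ref{thm:main}.

Prices that decline along the steps of TTC go back to the construction of
competitive equilibria in \citet{ss}, who credit Gale. Geometric weights are the
usual way to represent lexicographic comparisons, and adding up budgets is the
classical proof of the first welfare theorem. Our contribution is to apply that
summation to the rival rule. We do not know of an earlier price-based proof of
this characterization.

Finally, \citet{cf} obtain their theorems for responsive preferences by
restricting a rule to $\mathcal L$ and invoking Theorem~\ref{thm:main}, so the
present proof can be used there as well. We do not treat their separate theorem
on conditionally lexicographic preferences.

\appendix
\section{Proofs}

\subsection{Proof of Fact~\ref{fact:pe}}

Carrying out an improving cycle is a Pareto improvement. Conversely, let $\nu$
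Pareto dominate $\mu$, and let $D=\{i:\nu_i\ne\mu_i\}$. For $i\in D$, the best
object $z_i$ in $\nu_i\mathbin{\triangle}\mu_i$ lies in $\nu_i\setminus\mu_i$.
Let $i$ point to the agent $j$ who holds $z_i$ at $\mu$. Then
$z_i\in\mu_j\setminus\nu_j$, so $j\in D$ and $j$ prefers $z_j$ to $z_i$. As $D$
is finite and nonempty, the arrows contain a cycle, and it is an improving cycle
at $\mu$.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:price}}

The best object $y$ in $X\mathbin{\triangle}\tau_i$ lies in $X\setminus\tau_i$.
Say it is removed at step $t$. Agent $i$ prefers $y$ to every object in
$\tau_i\setminus X$, so she receives those objects after step $t$, at most one
per step. Hence
\[
p(\tau_i\setminus X)<2^{-(t+1)}+2^{-(t+2)}+\cdots=p(y)\le p(X\setminus\tau_i).
\]
Adding $p(X\cap\tau_i)$ to both ends gives the result.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:stop}}

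Let $U=\{o\in O:o\Pref y\}$. Both $P_i$ and $P_i'$ rank $U$ at the top, in the
same order, so the two runs of TTC coincide as long as some object of $U$
remains. Agent $i$ points into $U$ at those steps and at no later ones. Her
trades during those steps are therefore exactly her first $h$ trades at $P$, in
which she receives $x_1,\dots,x_h$.

Once $U$ is exhausted, her remaining objects are $w_{h+1},\dots,w_m$, and every
remaining foreign object is one that she has dropped. Under $P_i'$ she therefore
points to an object of her own for as long as she has one. Every later cycle
through her consists of her and one of her objects, so she receives exactly
$w_{h+1},\dots,w_m$.\hfill$\blacksquare$

\end{document}
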